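# Recovering dispersal, habitat and asymmetric competition from a single multi-species point pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point processes are fitted to maps of individuals in order to learn about dispersal, environmental tolerance and competition, although a map records neither births nor deaths. We prove that, in a nonparametric class of locally stable birth-and-death communities, the equilibrium pattern determines all three mechanisms. This includes both directions of an asymmetric interaction. The result holds whenever all species are dispersal-limited and compete with each other over a finite range, as well as in two other regimes. It requires no weak-interaction, mixing or uniqueness assumption. We also show that the presence and direction of competition remain identifiable when the habitat and the other species are unobserved. Finally, we construct a strongly consistent estimator from one pattern observed on a growing window.

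## 1. Introduction

Ecological communities are commonly understood to be assembled by dispersal, environmental tolerance and biotic interactions (Weiher et al., 2011). These mechanisms act through births and deaths, often over centuries, whereas the data may consist of a single census. A basic question is therefore whether the process can be recovered from the pattern. For co-occurrence data and the usual joint species distribution models, the prevailing answer is negative (Blanchet et al., 2020; Poggiato et al., 2021).

Two approaches have been developed for mapped individuals. First, one may model the pattern itself, by a Cox process (Waagepetersen et al., 2016) or a Gibbs process (Rajala et al., 2018). Flint et al. (2022) proposed their saturated Gibbs model as a step towards separating the three mechanisms. Its interaction coefficients are symmetric, however, and it has no explicit dispersal. Hierarchical Gibbs models allow asymmetry, but the hierarchy is chosen in advance (Högmander and Särkkä, 1999). Second, one may treat the pattern as the equilibrium of a dynamic model and fit that model (Detto and Muller-Landau, 2013; Irvine et al., 2018). This approach presupposes that different dynamics have different equilibria.

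The closest results on this last point concern other kinds of systems. Dettmer et al. (2016) reconstruct asymmetric Ising couplings from steady-state samples by mean-field expansions. Schlicke (2026) proves that a linear Gaussian reaction–diffusion system is identifiable from a snapshot, up to the time scale, at generic parameter values. Schwank and Drton (2026) identify the drift of a diffusion from its stationary density, under a convexity condition and in the absence of two-way effects. We know of no corresponding theorem for non-reversible communities of interacting individuals.

Our aim is to prove such a theorem. We shall work with a multi-species version of the establishment model of Finkelshtein et al. (2013), see also Bolker and Pacala (1999), to which we add immigration, a varying habitat and asymmetric competition. Its equilibria have no known closed form. The main idea is that the likelihood of a dense clump is nevertheless explicit to exponential order. It is an average over the orders in which the members of the clump could have been born, and this average retains the direction of time.

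Section 2 defines the model. The identifiability theorems are stated and proved in Section 3, and Section 4 deals with estimation. Three propositions used along the way are proved in the supplementary material.

## 2. Mathematical specification of the model

### 2.1. Notation

Let $W\subset\mathbb R^d$ be closed and convex with non-empty interior, for example a rectangle or the whole space. An individual is a point $x=(u,i)$ of $\mathbb S:=W\times\{1,\dots,p\}$, with location $u$ and species $i$. Norms and distances refer to locations, and $\mathrm dx$ is the product of the Lebesgue and counting measures.

A configuration $\omega$ is a counting measure on $\mathbb S$ which is finite on bounded sets. We write $\omega\pm x$ for the addition or removal of an individual, $x^n$ for $n$ copies of $x$, and $|\omega|$ for the number of individuals. Sums and products over configurations count multiplicities. For a kernel $g$, we set $g(x,\omega):=\sum_{y\in\omega}g(x,y)$. The letter $C$ denotes constants which may change from line to line.

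### 2.2. Competition and dispersal kernels

A *competition potential* is a continuous function $\varphi:\mathbb S^2\to[0,\infty)$ which is symmetric on pairs of the same species and satisfies $\varphi(x,y)\le C(1+\|x-y\|)^{-d-2\sigma}$ for some $\sigma>0$. The value $\varphi(x,y)$ measures how much a resident $y$ hinders the establishment of $x$. We define

$$\underline\varphi(x,y):=\min(\varphi(x,y),\varphi(y,x)),\qquad \delta(x,y):=\varphi(y,x)-\varphi(x,y),$$

and say that $x$ *dominates* $y$ when $\delta(x,y)>0$.

A *dispersal kernel* is a continuous symmetric function $D:\mathbb S^2\to[0,1]$ which vanishes between different species, and such that $D(x,y)=1$ if and only if $x=y$.

### 2.3. Model

The parameter $\theta=(\iota,f,m,D,\varphi)$ consists of the two kernels and three continuous functions on $\mathbb S$.

(a) The immigration rate $\iota$ lies between two positive constants.

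(b) The death rate $m$ lies between two positive constants, the lower one being denoted by $m_*$.

(c) On each species, the local recruitment rate $f$ either vanishes identically or lies between two positive constants. In the second case we call the species *dispersal-limited*.

The dependence of these functions on location describes the habitat, and is otherwise arbitrary. Each individual $x$ dies at rate $m(x)$, and new individuals establish at rate

$$b(x,\omega):=\bigl(\iota(x)+f(x)D(x,\omega)\bigr)e^{-\varphi(x,\omega)},$$

with $b=0$ if $\varphi(x,\omega)=\infty$. As in Finkelshtein et al. (2013), we assume that

$$f(x)D(x,y)\le A\,\varphi(x,y)\tag{1}$$

for some constant $A$, which may be arbitrarily large. This is a local stability condition, since it gives $b\le\bar b:=\sup\iota+A$.

The generator of the dynamics is

$$LF(\omega):=\int b(x,\omega)[F(\omega+x)-F(\omega)]\,\mathrm dx+\sum_{x\in\omega}m(x)[F(\omega-x)-F(\omega)].$$

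An *equilibrium* of $\theta$ is the law of a point process $\omega$ with locally finite intensity measure such that

$$\mathbb E[LF(\omega)]=0\tag{2}$$

for all bounded measurable $F$ depending on a bounded region. Constructions and sufficient conditions for ergodicity can be found in Preston (1975) for bounded $W$ and in Garcia and Kurtz (2006) for unbounded $W$. Our identifiability results apply to any equilibrium.

### 2.4. The Gibbs case

Take $f=0$, $m=1$ and $\delta=0$. By the Georgii–Nguyen–Zessin formula (Møller and Waagepetersen, 2004), a pairwise interaction Gibbs process with Papangelou conditional intensity $b$ is then an equilibrium. This covers the unmarked model of Flint et al. (2022) when it is unsaturated and repulsive, with continuous potentials and covariates.

## 3. Identifiability

### 3.1. Main results

We shall need any one of the following hypotheses.

**(H1)** All species are dispersal-limited, and $\varphi$ vanishes between different species beyond some distance $r_0<\operatorname{diam}(W)/2$.

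**(H2)** Among pairs $(x,y)$ of different species, those with $m(x)\ne m(y)$ are dense.

**(H3)** No species is dispersal-limited, and the species can be numbered so that $\delta(x,y)\ge0$ whenever the species of $x$ comes before that of $y$.

On an unbounded region, (H1) allows any finite range. Hypothesis (H2) holds, for example, when the species have distinct constant death rates. Hypothesis (H3) describes a competitive hierarchy. In what follows, primes refer to a second parameter $\theta'$.

**Theorem 1.** *Assume that $\theta$ satisfies (H1), (H2) or (H3), and let $\theta'$ be any parameter which has an equilibrium in common with $\theta$. Then*

$$\varphi=\varphi',\qquad \iota/m=\iota'/m',\qquad f/m=f'/m'.$$

*On each dispersal-limited species, $D=D'$ and $m'/m$ is constant. Moreover, $m'/m$ takes the same value at $x$ and $y$ whenever $\delta(x,y)\neq0$.*

Suppose in addition that all species are dispersal-limited, and that any two are linked by a chain of asymmetric interactions. The conclusion then reads $\theta'=(\tau\iota,\tau f,\tau m,D,\varphi)$ for a single constant $\tau>0$. This is a change of time unit, which no snapshot can detect. Even the effects of habitat on recruitment and on mortality are separated.

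The Gibbs case satisfies (H3). Hence no community with dispersal limitation or asymmetric competition has an equilibrium of the form described in Section 2.4.

Associations between two species may also be caused by a third species or by unmeasured covariates. Our second result shows that these cannot imitate direct competition.

**Theorem 2.** *Consider two communities with two species in common; their remaining species may differ, also in number. In each community, let $m$, $D$ and $\varphi$ be non-random, and let $(\iota,f)$ be random, with the constants of Section 2.3 and the set of dispersal-limited species non-random. Assume that each community is in equilibrium conditionally on $(\iota,f)$.*

*If the pattern of the two common species has the same unconditional law in both communities, then on these species $\underline\varphi=\underline\varphi'$, and $\delta$ and $\delta'$ have the same zeros. If these two species satisfy (H1) or (H2) in the first community, then $\delta$ and $\delta'$ also have the same sign.*

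### 3.2. Clumps and birth orders

Fix a finite set $T\subset\mathbb S$. A *clump* is a configuration $\eta=x_1+\dots+x_n$ with all $x_k\in T$. Let $B_r(x)$ be the set of individuals of the same species as $x$ within distance $r$ of it. We set

$$\psi(x):=(1+\|x\|)^{-d-\sigma},\qquad\Psi(\xi):=\sum_{x\in\xi}\psi(x),$$

using the smaller $\sigma$ when two parameters are compared. Given an equilibrium and a measurable $G$ with $|G|\le Ce^{C\Psi}$, define

$$\nu_\eta(G):=\lim_{r\to0}\ \mathbb E\Biggl[\sum^{\ne}_{z_1,\dots,z_n\in\omega}G(\omega-z_1-\dots-z_n)\prod_{k=1}^n\frac{\mathbf 1_{B_r(x_k)}(z_k)}{|B_r(x_k)|}\Biggr].\tag{3}$$

We show in Section S1 that $\Psi(\omega)<\infty$ almost surely and that these expectations are bounded in $r$. The limit is taken along a fixed ultrafilter. Thus $\nu_\eta$ is a positive linear functional determined by the law of $\omega$, and $\nu_\eta(1)$ plays the role of the product density at $\eta$.

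Let $\mathcal G$ be the set of positive measurable functions on $\{\Psi<\infty\}$ such that $|\log G(\xi+\zeta)-\log G(\xi)|\le C\Psi(\zeta)$ for some $C$. It is closed under products and real powers.

If the species of $x$ is dispersal-limited, put $c(x):=f(x)/m(x)$ and $a(x,\eta):=1+D(x,\eta)$. Otherwise put $c(x):=\iota(x)/m(x)$ and $a(x,\eta):=1$. Give the members $x$ of $\eta$ independent exponential ages with rates $m(x)$, and let $\eta_x$ consist of the members older than $x$. We define

$$c(\eta):=\prod_{x\in\eta}c(x),\qquad w(\eta):=\mathbb E\prod_{x\in\eta}a(x,\eta_x)e^{-\varphi(x,\eta_x)}.$$

In particular,

$$w(x^l)=e^{-\varphi(x,x)l(l-1)/2}\times\begin{cases}l!&\text{if the species of $x$ is dispersal-limited,}\\1&\text{otherwise.}\end{cases}\tag{4}$$

**Proposition 1.** *For every equilibrium and every $G\in\mathcal G$, uniformly over clumps on $T$,*

$$\nu_\eta(G)=e^{o(|\eta|)}\,c(\eta)\,w(\eta).$$

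*The bound on the error depends only on $W$, $p$, $T$, $G$ and the constants of Section 2.*

*Proof.* See Section S2. ∎

The next proposition shows how the parameters appear in the weights $w$. For $x\ne y$, let

$$Q_{x,y}(l,n):=\frac{w(x^l+y^n)}{w(x^l)\,w(y^n)}\,e^{nl\,\underline\varphi(x,y)},\qquad t:=\frac{m(y)}{m(x)}.$$

**Proposition 2.** *We have $\log Q_{x,y}(n,n)=O(n\log n)$. In addition, the following hold as $l\to\infty$ and $l/n\to0$.*

*(a) If $x$ and $y$ are of different species, then*

$$\log Q_{x,y}(l,n)=-\rho(x,y)\,l\log(n/l)+O(l),$$

*where $\rho(x,y)$ equals $0$, $1$ or $m(x)/m(y)$ according as $\delta(x,y)$ is zero, positive or negative.*

*(b) If $x\neq y$ are of the same dispersal-limited species, then*

$$\frac1n\bigl(l!\,Q_{x,y}(l,n)\bigr)^{1/l}\longrightarrow\Gamma(x,y):=\frac{D(x,y)}{1+t(1-D(x,y))}.$$

*(c) Let $x\ne\tilde x$ be of the same dispersal-limited species, with $D(x,\tilde x)>0$. Let $y$ be of another species, with $\delta(\tilde x,y)=0$ and $m(x)=m(\tilde x)=m(y)$. Set*

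$$\widetilde Q:=\frac{w(x^l+\tilde x^n+y^n)}{w(x^l)\,w(\tilde x^n+y^n)}\,e^{nl(\varphi(x,\tilde x)+\underline\varphi(x,y))}.$$

*If $\delta(x,y)>0$, then $\log\widetilde Q\ge-Cl$. If $\delta(x,y)<0$, then $\log\widetilde Q\le-(1-D(x,\tilde x))\,l\log(n/l)+Cl$.*

*Proof.* See Section S3. ∎

For an asymmetric pair, the value of the larger of $\varphi(x,y)$ and $\varphi(y,x)$ affects $w(x^l+y^n)$ only by a bounded factor. It therefore needs a finer argument.

**Proposition 3.** *Let $\theta$ and $\theta'$ have a common equilibrium, and let $x$ dominate $y$ under both. Assume that they agree on the values of $m$, $f$ and $c$ at $x$ and $y$, on $\varphi(x,x)$, $\varphi(y,y)$ and $\varphi(x,y)$, and on the function $f(x)D(x,\cdot)$. Then $\varphi(y,x)=\varphi'(y,x)$.*

*Proof.* See Section S4. ∎

### 3.3. Proofs of the main results

*Proof of Theorem 2.* Let $T$ consist of individuals of the two common species. Proposition 1 holds for every ultrafilter, and so for both the lower and upper limits in (3). It is also uniform in the habitat $(\iota,f)$. By Fatou's lemma and the bound (S1), the quantity (3) with $G=1$, computed under the unconditional law, is therefore $e^{o(|\eta|)}\,\mathbb E[c(\eta)]\,w(\eta)$. It is the same in both communities. Since $c$ and $c'$ lie between positive constants,

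$$\log\frac{w(\eta+x^l)}{w(\eta)}-\log\frac{w'(\eta+x^l)}{w'(\eta)}=O(l)+o(|\eta|+l).\tag{5}$$

Taking $\eta$ empty and using (4), we find that $\varphi(x,x)=\varphi'(x,x)$ and that the same species are dispersal-limited. Hence $w(x^l)=w'(x^l)$. Taking $\eta=y^n$ and $l=n$, and comparing the terms of order $n^2$, we obtain $\underline\varphi=\underline\varphi'$.

Now choose $l=l(n)\to\infty$ with $l/n\to0$ so slowly that the $o(n)$ errors are $o(l)$. For $x$ and $y$ of different species, (5) and Proposition 2(a) give $\rho(x,y)=\rho'(x,y)$ and $\rho(y,x)=\rho'(y,x)$. It follows that $\delta$ and $\delta'$ have the same zeros, and that

$$\delta(x,y)\delta'(x,y)>0\ \Longrightarrow\ m(x)/m(y)=m'(x)/m'(y),\tag{6}$$

$$\delta(x,y)\delta'(x,y)<0\ \Longrightarrow\ m(x)=m(y)\ \text{ and }\ m'(x)=m'(y).\tag{7}$$

The set where $\delta\delta'<0$ is open, so under (H2) it is empty by (7).

Assume (H1), fix $y$, and let $U$ be the open set of those $x$ of the other species for which $\delta(x,y)\delta'(x,y)<0$. It omits the points further than $r_0$ from $y$. If $U$ is not empty, it thus has a boundary point $\tilde x$, because $W$ is connected. At this point $\delta\delta'=0$, and hence $\delta(\tilde x,y)=\delta'(\tilde x,y)=0$.

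Choose $x\in U$ so close to $\tilde x$ that $D(x,\tilde x)$ and $D'(x,\tilde x)$ are positive. By (7) and continuity, Proposition 2(c) applies in both communities, with opposite signs of the asymmetry. Therefore $|\log\widetilde Q-\log\widetilde Q'|/l\to\infty$. This contradicts (5) with $\eta=\tilde x^n+y^n$. ∎

*Proof of Theorem 1.* The preceding proof applies to every species and every pair of species, with a non-random habitat. In addition, Proposition 1 now gives

$$c(\eta)w(\eta)=e^{o(|\eta|)}c'(\eta)w'(\eta).$$

Taking $\eta=x^l$ shows that $c=c'$. In particular $f/m=f'/m'$, and $w(\eta)=e^{o(|\eta|)}w'(\eta)$.

We first identify dispersal. With $l(n)$ chosen as above, Proposition 2(b) yields $\Gamma=\Gamma'$. Now $\Gamma(x,y)=0$ exactly when $D(x,y)=0$. Otherwise,

$$\frac1{\Gamma(x,y)}-1=(1+t)\frac{1-D(x,y)}{D(x,y)},\qquad\frac1{\Gamma(y,x)}-1=\Bigl(1+\frac1t\Bigr)\frac{1-D(x,y)}{D(x,y)}.$$

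The ratio of these two positive numbers is $t$, after which either of them determines $D(x,y)$. So on each dispersal-limited species, $D=D'$, and $m'/m$ is locally constant and therefore constant.

We turn to competition. If $\delta(x,y)=0$, then $\delta'(x,y)=0$ and $\varphi(x,y)=\varphi'(x,y)$. Suppose instead that $x$ dominates $y$ under both parameters. We multiply $(\iota',f',m')$ by a constant, which preserves the equilibrium, so that $m'(x)=m(x)$. By (6), we also have $m'(y)=m(y)$. Proposition 3 then shows that $\varphi$ and $\varphi'$ agree at both $(x,y)$ and $(y,x)$. Under (H1) or (H2), these cases cover all pairs by Theorem 2, and so $\varphi=\varphi'$.

Lemma 1 of the supplementary material, with $\eta=x$ and $G=1$, gives

$$\nu_x(1)=\mathbb E\Bigl[\Bigl(\frac{\iota(x)}{m(x)}+\frac{f(x)}{m(x)}D(x,\omega)\Bigr)e^{-\varphi(x,\omega)}\Bigr]>0,\tag{8}$$

and likewise for $\theta'$. Under (H1) or (H2), this identifies $\iota/m$.

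Under (H3), we already have $f=f'=0$ and $\iota/m=\iota'/m'$. Hence (8) gives $\mathbb E\,e^{-\varphi(x,\omega)}=\mathbb E\,e^{-\varphi'(x,\omega)}$. Suppose inductively that $\varphi=\varphi'$ on all pairs involving one of the first $i-1$ species, and let $x$ be of species $i$. For $y$ of species $i$ or later,

$$\varphi(x,y)=\underline\varphi(x,y)=\underline\varphi'(x,y)\le\varphi'(x,y).$$

Thus $\varphi(x,\cdot)\le\varphi'(x,\cdot)$ everywhere, and so $\varphi(x,\omega)=\varphi'(x,\omega)$ almost surely. By (8), every non-empty open set is occupied with positive probability. Continuity then gives $\varphi(x,\cdot)=\varphi'(x,\cdot)$.

If $\delta(x,y)>0$, it follows that $\varphi'(x,y)=\underline\varphi'(x,y)$. Since $\delta'(x,y)\ne0$, we get $\delta'(x,y)>0$, and hence $\varphi(y,x)=\varphi'(y,x)$ as above. This completes the induction.

In all three cases $\delta=\delta'$, and the last assertion of the theorem is (6). ∎

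## 4. Inference

We now estimate the mechanisms from one pattern, using the time-invariance estimating equations of Baddeley (2000).

Let $W=\mathbb R^d$. Let $X$ be an observed stationary field of covariates with continuous paths, such that the law of $X(0)$ has compact support $\mathcal X\subset\mathbb R^K$. The candidate models are indexed by a compact metric space $\Theta$, possibly infinite-dimensional, and satisfy the assumptions of Section 2.

In each model, the rates $\iota$, $f$ and $m$ at $(u,i)$ are functions of $(X(u),i)\in\mathcal X\times\{1,\dots,p\}$. The kernels are translation invariant and vanish beyond a common distance. All these functions are jointly continuous in $\theta$ and their arguments. We assume that $(X,\omega)$ is stationary and ergodic, and that given $X$, the law of $\omega$ is an equilibrium of $\theta_0\in\Theta$.

Let $(g_k,F_k)_{k\ge1}$ enumerate the following pairs of test functions.

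(a) The function $g$ is a monomial, possibly constant, in the values of the covariates at rational locations.

(b) The function $F$ is $\exp(-\sum_{x\in\omega}h(x))$, where $h$ is a non-negative rational combination of indicators of sets $I\times\{i\}$, with $I$ a bounded rational box.

The quantity $Y_k(\theta):=g_k(X)L_\theta F_k(\omega)$ depends on the data within some distance $r_k$ of the origin. Let $Y_k(\theta,u)$ be its value when the origin is moved to $u$. From the data in the ball $W_n$ of radius $n$, we define $\hat\theta_n$ as a minimiser of

$$\theta\mapsto\sum_{k\ge1}2^{-k}\min\Biggl(1,\ \biggl|\frac1{|W_n|}\int_{\|u\|\le n-r_k}Y_k(\theta,u)\,\mathrm du\biggr|\Biggr).\tag{9}$$

**Theorem 3.** *Assume that $\theta_0$ satisfies (H1), (H2) or (H3) for almost every $X$. Then, almost surely, the functions $\varphi$, $\iota/m$ and $fD/m$ given by $\hat\theta_n$ converge uniformly to those given by $\theta_0$.*

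*Proof.* The map $\theta\mapsto Y_k(\theta)$ is continuous. It is bounded by a constant times one plus the number of individuals in $W_{r_k}$, and so it is an integrable random element of the separable Banach space $C(\Theta)$. The spatial ergodic theorem (Daley and Vere-Jones, 2008, Section 12.2) extends to such elements by approximation with simple functions. Hence (9) converges almost surely, uniformly on $\Theta$, to

$$\sum_{k\ge1}2^{-k}\min\bigl(1,|\mathbb E\,Y_k(\theta)|\bigr).$$

This continuous function vanishes at $\theta_0$, and therefore at every limit point $\theta_*$ of $(\hat\theta_n)$.

The functions $g$ form a multiplicative class generating the $\sigma$-field of $X$. By the monotone class theorem, $\mathbb E[L_{\theta_*}F_k(\omega)\mid X]=0$ for all $k$, almost surely. The functions $F_k$ supported in a given rational box are also multiplicative, and generate the $\sigma$-field of the configuration in that box. A second application of the monotone class theorem gives (2) for $\theta_*$, conditionally on $X$.

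Theorem 1 thus applies to $\theta_0$ and $\theta_*$ for almost every $X$. By continuity, the three functions in the statement coincide under $\theta_0$ and $\theta_*$ for all covariate values in $\mathcal X$. Compactness and joint continuity give the uniform convergence. ∎

## 5. Discussion

Within the class studied here, the three mechanisms which Flint et al. (2022) set out to separate are determined by a static pattern. A dense mixed clump is most easily formed when the subordinate species arrives first and the dominant one last. Differences in lifespan, or local dispersal, make this order visible without any record of ages.

Our results do not give a rate of convergence. The proofs rely on rare clumps, and although the estimator (9) uses ordinary local statistics, we have not determined how large a plot it needs. Theorem 2 is likewise a statement about laws rather than finite samples.

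The model also leaves out facilitation, saturation and density-dependent mortality. Within the model, communities satisfying none of (H1)–(H3) remain open. The simplest example is a rock–paper–scissors community with equal death rates and no local dispersal. There, we identify which pairs compete and which do so asymmetrically, but our argument does not give the direction of the cycle.

# Supplementary material

## S1. Balance equation for clumps

We begin with moment bounds for an arbitrary equilibrium. Put $\lambda:=\bar b/m_*$, and let $N$ be the number of individuals in a bounded set $\Lambda$. Taking $F=\mathbf 1_{\{N>k\}}$ in (2) gives

$$(k+1)\,\mathbb P(N=k+1)\le\lambda|\Lambda|\,\mathbb P(N=k).$$

So $N$ has all exponential moments. By truncation and dominated convergence, (2) extends to functions of the configuration in $\Lambda$ with $|F|\le C^{1+N}$.

Let $\alpha_n$ be the $n$-th factorial moment measure. For bounded sets $A_k$, the choice $F=\sum^{\ne}\prod_k\mathbf 1_{A_k}(z_k)$ gives

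$$n\,m_*\,\alpha_n(A_1\times\dots\times A_n)\le\bar b\sum_{k=1}^n|A_k|\,\alpha_{n-1}\Bigl(\prod_{j\ne k}A_j\Bigr).$$

By induction, $\alpha_n$ has a density bounded by $\lambda^n$. In particular, $\Psi(\omega)<\infty$ almost surely. For $s\ge0$, we expand $e^{s\Psi(\xi)}=\prod_{z\in\xi}(1+(e^{s\psi(z)}-1))$. The expectation in (3) with $G=e^{s\Psi}$ is then seen to be at most

$$\lambda^n\exp\Bigl(\lambda\int(e^{s\psi(z)}-1)\,\mathrm dz\Bigr)<\infty.\tag{S1}$$

The following lemma is a weighted form of the usual hierarchy for correlation functions (see, e.g., Finkelshtein et al., 2013). We write

$$M(\eta):=\sum_{x\in\eta}m(x),\qquad\chi(s):=\bar b\int(1-e^{-s\psi(z)})\,\mathrm dz.$$

The function $\chi$ is increasing, and $\chi(s)=o(s)$ as $s\to\infty$ by dominated convergence.

**Lemma 1.** *For every clump $\eta$ and every $G\in\mathcal G$,*

$$M(\eta)\,\nu_\eta(G)=\sum_{x\in\eta}\nu_{\eta-x}\bigl(b(x,\eta-x+\cdot)\,G\bigr)+\mathcal R_\eta(G),\tag{S2}$$

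*where $\mathcal R_\eta(1)=0$. For $s>0$, and with constants independent of $\eta$,*

$$|\mathcal R_\eta(G)|\le C_G\,\nu_\eta((1+\Psi)G),\qquad \mathcal R_\eta(e^{s\Psi})\le C_s\,\nu_\eta(e^{s\Psi}),$$

$$\mathcal R_\eta(e^{-s\Psi})\ge-\chi(s)\,\nu_\eta(e^{-s\Psi})+m_*s\,\nu_\eta(\Psi e^{-s\Psi}).$$

*Proof.* We apply (2) to the sum inside the expectation in (3). This is allowed when $G$ depends on a bounded region. For general $G\in\mathcal G$, we evaluate $G$ on the restriction of its argument to a growing ball, and pass to the limit by dominated convergence and (S1). Three kinds of terms appear.

First, the deaths of $z_1,\dots,z_n$ contribute $-M(\eta)\nu_\eta(G)$ as $r\to0$.

Second, the births of $z_1,\dots,z_n$ contribute the sum in (S2). Indeed, continuity and the decay of $\varphi$ give

$$\sup_{y}|\varphi(z,y)-\varphi(x,y)|/\psi(y)\to0\qquad\text{as }z\to x,$$

and by (1) the same holds for the kernel $fD$. Replacing each $z_k$ by $x_k$ thus changes the birth rate by at most $o(1)(1+\Psi)^2$, which is negligible by (S1).

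Third, the remaining transitions contribute a term $\mathcal R_\eta(G)$. It is given by (3) with $G(\xi)$ replaced by

$$\int b(z,\xi+z_1+\dots+z_n)[G(\xi+z)-G(\xi)]\,\mathrm dz+\sum_{z\in\xi}m(z)[G(\xi-z)-G(\xi)].$$

The stated bounds hold pointwise for this expression. They follow from $0\le b\le\bar b$, from $|G(\xi\pm z)-G(\xi)|\le C\psi(z)G(\xi)$, and from $e^{s\psi}-1\ge s\psi$. ∎

## S2. Reduction to birth orders

*Proof of Proposition 1.* Put $P(\eta):=c(\eta)w(\eta)$ and $b_0(x,\eta):=m(x)c(x)a(x,\eta)e^{-\varphi(x,\eta)}$. A given member $x$ of $\eta$ is the youngest with probability $m(x)/M(\eta)$. By lack of memory, this event is independent of the order of the other members. Therefore

$$M(\eta)P(\eta)=\sum_{x\in\eta}b_0(x,\eta-x)P(\eta-x).\tag{S3}$$

Suppose that $x\in T$ has multiplicity $k$ in $\eta$. Then $D(x,\eta)\ge k$ and $\varphi(x,\xi)\le C\Psi(\xi)$. By (1), we also have $f(x)D(x,\xi)e^{-\varphi(x,\xi)}\le A$. Hence, with $\gamma_k:=1+C/(k+1)$,

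$$\gamma_k^{-1}e^{-C\Psi(\xi)}\le\frac{b(x,\eta+\xi)}{b_0(x,\eta)}\le\gamma_k.\tag{S4}$$

Since $T$ is finite, the product of the factors $\gamma_k$ met while building a clump of size $n$, in any order, is at most $Cn^C$. Every $G\in\mathcal G$ lies between constant multiples of $e^{-s\Psi}$ and $e^{s\Psi}$ for some $s$, so it suffices to treat these two functions.

For the upper bound, choose $n_0$ with $n_0m_*\ge2C_s$. For the finitely many clumps of size $n_0$, (S1) gives $\nu_\eta(e^{s\Psi})\le CP(\eta)$. For $|\eta|=n>n_0$, we iterate (S2) down to size $n_0$ and compare with (S3) by means of (S4). This yields

$$\nu_\eta(e^{s\Psi})\le Cn^CP(\eta)\prod_{k=n_0+1}^n\Bigl(1-\frac{C_s}{km_*}\Bigr)^{-1}=e^{o(n)}P(\eta).$$

For the lower bound, Lemma 1 gives

$$(M(\eta)+\chi(s))\,\nu_\eta(e^{-s\Psi})\ge\sum_{x\in\eta}\nu_{\eta-x}\bigl(b(x,\eta-x+\cdot)e^{-s\Psi}\bigr).$$

Each use of (S4) increases $s$ by $C$. After $n$ iterations, with $s_n:=s+Cn$, we obtain

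$$\nu_\eta(e^{-s\Psi})\ge\frac{P(\eta)}{Cn^C}\ \mathbb E\bigl[e^{-s_n\Psi(\omega)}\bigr]\prod_{k=1}^n\Bigl(1+\frac{\chi(s_n)}{km_*}\Bigr)^{-1}.$$

The product is $e^{-o(n)}$, because $\chi(s_n)=o(n)$ and

$$\sum_{k\le n}\log(1+\varepsilon n/k)\le n\int_0^1\log(1+\varepsilon/v)\,\mathrm dv,$$

where the integral tends to zero with $\varepsilon$. For the empty clump, (S2) says that the remainder vanishes. The last bound in Lemma 1 then gives

$$-\frac{\mathrm d}{\mathrm ds}\log\mathbb E\bigl[e^{-s\Psi(\omega)}\bigr]\le\frac{\chi(s)}{m_*s}\longrightarrow0.$$

So the expectation is also $e^{-o(n)}$. All these estimates involve only the quantities listed in the statement. ∎

We record a consequence for later use. Jensen's inequality holds for positive linear functionals, and gives

$$\frac{\nu_\eta(\Psi G)}{\nu_\eta(G)}\le\log\frac{\nu_\eta(e^\Psi G)}{\nu_\eta(G)}=o(|\eta|).$$

Hence, for every $G\in\mathcal G$,

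$$\mathcal R_\eta(G)=o(|\eta|)\,\nu_\eta(G).\tag{S5}$$

## S3. Computation of the weights

*Proof of Proposition 2.* Listing the members of $x^l+y^n$ from oldest to youngest produces a random word in the letters $x$ and $y$. A given word has probability

$$l!\,n!\,m(x)^l\,m(y)^n\prod_{j=1}^{l+n}M_j^{-1},\tag{S6}$$

where $M_j$ is the total death rate of its first $j$ letters.

Each pair formed by an $x$ and a $y$ contributes at least $\underline\varphi(x,y)$ to the exponent in $w$. Equality holds for all such pairs in one of the two words in which the letters are separated. When $l=n$, every word has probability at least $e^{-Cn\log n}$, and each factor $a$ lies in $[1,2n]$. This proves that $\log Q_{x,y}(n,n)=O(n\log n)$.

*(a)* For different species, the product of the factors $a$ does not depend on the word. So $Q_{x,y}=1$ if $\delta(x,y)=0$.

If $\delta(x,y)>0$, then $Q_{x,y}(l,n)=\mathbb E[q^I]$. Here $q:=e^{-\delta(x,y)}$, and $I$ counts the pairs in which an $x$ precedes a $y$; this is the inversion weight of Mallows (1957). By (S6),

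$$\mathbb P(I=0)=\prod_{i=1}^l\frac i{i+tn}=\binom{l+tn}{l}^{-1}.$$

Consider any other word, and let $d_j$ be the excess of letters $x$ among its first $j$ letters, relative to the word with $I=0$. Then $0\le d_j\le j$ and $\sum_jd_j=I$. By (S6), the ratio of the probabilities of the two words is at most

$$\exp\Bigl(C\sum_jd_j/j\Bigr)\le\exp(Cj_0+CI/j_0)$$

for every integer $j_0\ge1$. We choose $j_0$ with $C/j_0\le\delta(x,y)/2$. The number of words with $I=k$ is at most the number of partitions of $k$, which grows subexponentially. Hence, for all $l$ and $n$,

$$1\le\binom{l+tn}{l}\,Q_{x,y}(l,n)\le C.\tag{S7}$$

If $\delta(x,y)<0$, the same holds by symmetry with $\binom{n+l/t}{n}$. Stirling's formula gives (a).

*(b)* Write $D$ for $D(x,y)\in[0,1)$. A word is encoded by $0\le K_1\le\dots\le K_l\le n$, where $K_i$ is the number of letters $y$ before the $i$-th $x$. The number of letters $x$ before the $k$-th $y$ is $N_k:=|\{i:K_i<k\}|$. The product of the factors $a$ is

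$$S:=\prod_{i=1}^l(i+DK_i)\prod_{k=1}^n(k+DN_k),\tag{S8}$$

and so (S6) gives

$$Q_{x,y}(l,n)=\sum_{K_1\le\dots\le K_l}\ \prod_{i=1}^l\frac{i+DK_i}{i+tK_i}\ \prod_{k=1}^n\frac{k+DN_k}{k+N_k/t}.\tag{S9}$$

We shall use the fact that, for any non-negative function $h$ on $\{0,\dots,n\}$,

$$\Bigl(\sum_Kh(K)\Bigr)^l\le l!\sum_{K_1\le\dots\le K_l}\prod_{i=1}^lh(K_i)\le\Bigl(\sum_Kh(K)+l\max h\Bigr)^l.\tag{S10}$$

Indeed, the middle term is the sum over all sequences, sorted or not, of $\prod_ih(K_i)\bigl(1+|\{j<i:K_j=K_i\}|\bigr)$.

Fix $\varepsilon\in(0,1)$. The $i$-th factor of the first product in (S9) is at most $\max(1,D/t)$. It equals $D/t+o(1)$ uniformly over $K_i\ge\varepsilon n$. Since $N_k\le l=o(n)$, the factors with $k>\varepsilon n$ in the second product multiply to

$$\exp\Bigl((D-1/t)\sum_{k>\varepsilon n}\frac{N_k}k+o(l)\Bigr)=e^{o(l)}\prod_{i=1}^l\Bigl(\frac{\max(K_i,\varepsilon n)}n\Bigr)^{1/t-D},$$

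uniformly over words.

For a lower bound, we keep the words with $K_1\ge\varepsilon n$. For these, $N_k=0$ when $k\le\varepsilon n$. By (S10),

$$\liminf\frac1n\bigl(l!\,Q_{x,y}\bigr)^{1/l}\ge\frac Dt\int_\varepsilon^1v^{1/t-D}\,\mathrm dv,$$

and the right-hand side tends to $\Gamma(x,y)$ as $\varepsilon\to0$.

For an upper bound, each factor with $k\le\varepsilon l$ is at most $1+l/k$. Their product is at most $e^{l\kappa_\varepsilon}$, where $\kappa_\varepsilon:=\int_0^\varepsilon\log(1+1/v)\,\mathrm dv$. Each factor with $\varepsilon l<k\le\varepsilon n$ is at most $e^{DN_k/k}$. The summand in (S9) is therefore at most $e^{l\kappa_\varepsilon+o(l)}\prod_ih(K_i)$, where

$$h(K):=\begin{cases}(D/t+o(1))\,(K/n)^{1/t-D}&\text{if }K\ge\varepsilon n,\\ C\,\bigl(n/\max(K,\varepsilon l)\bigr)^D&\text{if }K<\varepsilon n,\end{cases}$$

and $C$ does not depend on $\varepsilon$. Because $D<1$, we have $l\max h=o(n)$ and $\sum_{K<\varepsilon n}h(K)\le C\varepsilon^{1-D}n+o(n)$. By (S10),

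$$\limsup\frac1n\bigl(l!\,Q_{x,y}\bigr)^{1/l}\le e^{\kappa_\varepsilon}\bigl(\Gamma(x,y)+C\varepsilon^{1-D}\bigr).$$

Letting $\varepsilon\to0$ proves (b).

*(c)* The three death rates are equal, so the birth order is uniformly distributed. Write $D$ for $D(x,\tilde x)$, put $q:=e^{-|\delta(x,y)|}$, and define $S$ by (S8) with $\tilde x$ in place of $y$. Then

$$\widetilde Q=\frac{\mathbb E[S\,q^I]}{l!\,n!},$$

where $I$ counts the pairs of an $x$ and a $y$ in which the dominant individual is the older.

Suppose that $\delta(x,y)>0$. The copies of $x$ are the $l$ youngest members with probability $\binom{2n+l}{l}^{-1}\ge(l/(3en))^l$. On this event, $I=0$ and $S\ge n!\,(Dn)^l$. Hence $\widetilde Q\ge e^{-Cl}$.

Suppose now that $\delta(x,y)<0$, and let $J$ be the position of the last $x$ in the word. We have $i+DK_i\le J$ for all $i$. Splitting the product below at $k=l$ gives

$$S\le J^l\,n!\prod_{k=1}^n\Bigl(1+\frac{Dl}k\Bigr)\le J^l\,n!\,4^l\,(n/l)^{Dl}.$$

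Moreover,

$$\mathbb P(J=j)\le\binom jl\Big/\binom{2n+l}l\le(j/n)^l.$$

Given $J=j$, the $j-l$ other letters preceding the last $x$ are a sample without replacement from $n$ letters $y$ and $n$ letters $\tilde x$. The count $I$ is at least the number of letters $y$ in this sample. The expectation of a convex function of a sample sum is at most its value under sampling with replacement (Hoeffding, 1963, Theorem 4). Thus

$$\mathbb E[q^I\mid J=j]\le\bar q^{\,j-l},\qquad\bar q:=(1+q)/2<1.$$

Finally, $j^{2l}\bar q^{\,j/2}\le C^l(2l)!$, so that $\sum_jj^{2l}\bar q^{\,j-l}\le C^ll^{2l}$. Combining these bounds,

$$\widetilde Q\le\frac{C^l\,l^{2l}}{l!\,n^l}\Bigl(\frac nl\Bigr)^{Dl}\le(Ce)^l\Bigl(\frac ln\Bigr)^{(1-D)l}.\qquad∎$$

## S4. Strength of the dominant competitor

*Proof of Proposition 3.* Put $q:=e^{-\delta(x,y)}$ and $q':=e^{-\delta'(x,y)}$. We shall prove that $q=q'$ by placing a fixed number $l$ of copies of $x$ next to a large clump at $y$. For $n\ge1$ and $l\ge0$, define

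$$Z_{n,l}(G):=\frac{(n\,m(y))^l\,e^{nl\varphi(x,y)+\varphi(x,x)l(l-1)/2}}{l!\,c(y)^n\,w(y^n)}\ \nu_{x^l+y^n}(G).$$

By assumption, this functional is the same under $\theta$ and $\theta'$. For fixed $l$ and $G\in\mathcal G$, Proposition 1 and (S7) give $Z_{n,l}(G)=e^{o(n)}$.

We introduce the functions

$$V(\xi):=e^{-\varphi(y,\xi)},\qquad\beta_l(\xi):=\bigl(\iota(x)+f(x)(l-1+D(x,\xi))\bigr)e^{-\varphi(x,\xi)},\quad l\ge1,$$

which belong to $\mathcal G$. We also set $v_n(\xi):=b(y,y^{n-1}+\xi)/b(y,y^{n-1})$. If $f(y)=0$, then $v_n=V$. Otherwise, (1) gives $V\le v_n\le V^{1/2}$ as soon as $(n-1)f(y)\ge2A$.

We have $b(y,y^{n-1})\sim m(y)c(y)w(y^n)/w(y^{n-1})$. So (S2) and (S5), applied to $x^l+y^n$, yield as $n\to\infty$

$$Z_{n,l}(G)=(1+o(1))\bigl[q^lZ_{n-1,l}(v_nG)+Z_{n,l-1}(\beta_lG)\bigr],\tag{S11}$$

where the last term is absent if $l=0$.

To avoid comparing individual terms $Z_{n,l}$ and $Z_{n-1,l}$, we average with slowly varying weights, in the spirit of Patterson (1976). For $\varepsilon>0$ and an integer $N$, let

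$$\Phi_l(G):=\sum_{n\ge1}e^{-\varepsilon|n-N|}Z_{n,l}(G).$$

For positive quantities, write $Y_1\lesssim Y_2$ if $\limsup_{\varepsilon\to0}\limsup_{N\to\infty}Y_1/Y_2\le1$. Write $Y_1\approx Y_2$ if this holds in both directions.

For fixed $\varepsilon$, any fixed finite set of indices contributes $O(e^{-\varepsilon N})$ to $\Phi_l(G)$, whereas the index $n=N$ contributes $e^{o(N)}$. Shifting the index by one changes the weights by a factor of at most $e^\varepsilon$. Summing (S11) therefore gives, for all $G\in\mathcal G$,

$$q^l\Phi_l(VG)+\Phi_{l-1}(\beta_lG)\ \lesssim\ \Phi_l(G)\ \lesssim\ q^l\Phi_l(V^{1/2}G)+\Phi_{l-1}(\beta_lG).\tag{S12}$$

We claim that, for all $G\in\mathcal G$,

$$\Phi_l(VG)\approx\Phi_l(G)\quad(l\ge0),\qquad(1-q^l)\,\Phi_l(G)\approx\Phi_{l-1}(\beta_lG)\quad(l\ge1).\tag{S13}$$

For $l=0$, two applications of (S12) give $\Phi_0(G)\lesssim\Phi_0(VG)\le\Phi_0(G)$.

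Let $l\ge1$, and assume the claim for $l-1$. Since $V\le1$, the upper bound in (S12) gives $(1-q^l)\Phi_l(G)\lesssim\Phi_{l-1}(\beta_lG)$. Iterating the lower bound gives, for each $J$,

$$\Phi_l(G)\gtrsim\sum_{j=0}^Jq^{lj}\,\Phi_{l-1}(V^j\beta_lG)\approx\Phi_{l-1}(\beta_lG)\sum_{j=0}^Jq^{lj}.$$

Letting $J\to\infty$ proves the second relation in (S13). The first follows from it and from the induction hypothesis.

Set $\Pi_l:=\prod_{k=1}^l\beta_k/(1-q^k)$. By (S13), $\Phi_l(G)\approx\Phi_0(\Pi_lG)$. The same argument applies under $\theta'$, with the same functionals $\Phi_l$. Hence

$$\Phi_0(\Pi_lG)\approx\Phi_0(\Pi_l'G),\qquad G\in\mathcal G.$$

Put $U_l:=\Pi_l/\Pi_l'$, with $U_0=1$. The choices $G=1/\Pi'_l$ and $G=U_l/\Pi_l'$ give $\Phi_0(U_l^2)\approx\Phi_0(U_l)\approx\Phi_0(1)$. Thus $\Phi_0((U_l-1)^2)/\Phi_0(1)$ tends to zero in the iterated limit.

Since $\Phi_0$ is positive and linear, it follows that $\inf_\xi\sum_{l\le k}(U_l(\xi)-1)^2=0$ for every $k$. We may therefore choose configurations $\xi_k$ such that $U_l(\xi_k)\to1$ for every $l$. Passing to a subsequence, we may also assume that $f(x)D(x,\xi_k)\to\alpha\in[0,\infty]$.

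Now

$$\frac{U_l(\xi_k)}{U_{l-1}(\xi_k)}=\frac{1-q'^{\,l}}{1-q^l}\cdot\frac{\iota(x)+f(x)(l-1+D(x,\xi_k))}{\iota'(x)+f(x)(l-1+D(x,\xi_k))}\cdot e^{\varphi'(x,\xi_k)-\varphi(x,\xi_k)}.$$

The left-hand side tends to one, and the middle factor has a finite positive limit. So the exponential, which does not depend on $l$, tends to some $\tau\in(0,\infty)$. We obtain

$$\frac{1-q^l}{1-q'^{\,l}}=\tau\Bigl(1+\frac{\iota(x)-\iota'(x)}{\iota'(x)+(l-1)f(x)+\alpha}\Bigr),\qquad l\ge1.$$

The left-hand side converges to one exponentially fast. The right-hand side either is constant, or differs from its limit by a term of exact order $1/l$. It must therefore be constant and equal to one. This gives $q=q'$, and hence $\varphi(y,x)=\varphi'(y,x)$. ∎
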